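\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{\large A short proof of the $W$-entropy formula on Wasserstein space over complete Riemannian manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the $W$-entropy formula of S.~Li and X.-D.~Li for the geodesic flow on the Wasserstein space over a complete weighted Riemannian manifold. The proof uses one Riccati equation along the trajectory of each particle. Its trace gives the formula pointwise, and its diagonal entries give the bound needed to integrate over the particles. There are no cut-off functions and no integrations by parts, and at interior times the growth conditions reduce to finite entropy and finite kinetic energy. The same computation gives monotonicity and rigidity under the $CD(0,m)$-condition without bounded geometry, as well as the $W$-entropy formula for the Langevin deformation.
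\end{abstract}

\section{Introduction}

The $W$-entropy was introduced by Perelman \cite{P} for the Ricci flow. Ni \cite{N} and X.-D.~Li \cite{Li12} adapted it to the heat equations of the Laplacian and of the Witten Laplacian. In \cite{LL}, S.~Li and X.-D.~Li found its counterpart for geodesics in the Wasserstein space. Their formula turns a convexity theorem of Lott and Villani \cite{LV,Lo} into an identity. The purpose of this paper is to simplify its proof.

We first fix the notation. Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n$ with volume measure $\nu$. Let $f\in C^2(M)$, $d\mu=e^{-f}d\nu$ and $L=\Delta-\nabla f\cdot\nabla$. For a real number $m\geq n$, the Bakry--\'Emery Ricci curvatures are
\[
\Ric(L)=\Ric+\Hess f,\qquad
\Ric_{m,n}(L)=\Ric(L)-\frac{\nabla f\otimes\nabla f}{m-n}.
\]
If $m=n$, then $f$ is required to be constant, and all terms with denominator $m-n$ are omitted.

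By a \emph{geodesic flow} we mean a pair $(\rho,\phi)$ of functions on $M\times(0,T]$, with $\rho>0$ of class $C^1$, $\phi$ smooth and $\int_M\rho\,d\mu=1$, which solves
\begin{align}
\partial_t\rho+\nabla\rho\cdot\nabla\phi+\rho L\phi&=0,\label{TA}\\
\partial_t\phi+\tfrac12|\nabla\phi|^2&=0.\label{HJ}
\end{align}
Nothing is assumed at $t=0$. Write $\Ent(\rho)=\int_M\rho\log\rho\,d\mu$ and, following \cite{LL},
\[
H_m(\rho,t)=\Ent(\rho(t))+\frac m2\bigl(1+\log(4\pi t^2)\bigr),\qquad
W_m(\rho,t)=\frac{d}{dt}\bigl(tH_m(\rho,t)\bigr).
\]
For $\alpha\in\R$ put
\[
Q_\alpha=|\Hess\phi-\alpha g|^2+\Ric_{m,n}(L)(\nabla\phi,\nabla\phi)
+\frac{|\nabla\phi\cdot\nabla f+(m-n)\alpha|^2}{m-n}.
\]

The following is the main theorem of \cite{LL} (Theorems 1.1 and 3.6 there), with weaker hypotheses.

\begin{theorem}\label{main}
Suppose that $\Sec\geq-K$ and $|\Ric(L)|\leq K$ for some constant $K\geq0$. Let $(\rho,\phi)$ be a geodesic flow such that
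\begin{equation}\label{finite}
\int_M\bigl(|\log\rho|+|\nabla\phi|^2\bigr)\rho\,d\mu<\infty
\qquad\text{for each }t\in(0,T].
\end{equation}
Then $\Ent(\rho(t))$ is of class $C^2$ on $(0,T)$, and for every $t\in(0,T)$,
\begin{equation}\label{W}
\frac{d}{dt}W_m(\rho,t)=t\int_M Q_{1/t}\,\rho\,d\mu.
\end{equation}
Both assertions extend to $t=T$, with left derivatives, if $\int_M|\Hess\phi|^2\rho\,d\mu$ is finite at $t=T$. In particular, if $\Ric_{m,n}(L)\geq0$, then $W_m$ is nondecreasing and $t\Ent(\rho(t))+mt\log t$ is convex.
\end{theorem}

\begin{remark}\label{hyp}
On a compact manifold all the hypotheses hold automatically. In the noncompact case, \cite[Theorems 3.5 and 3.6]{LL} assume bounded geometry, a bound on $|\Ric(L)|$, and, at each time and for a fixed $o\in M$,
\begin{gather*}
\int_M\bigl[|\nabla\log\rho|^2+|\nabla\phi|^2+|\Hess\phi|^2+|L\phi|^2+|\nabla L\phi|^2+d^4(o,\cdot)\bigr]\rho\,d\mu<\infty,\\
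|\log\rho|\leq C(t)\bigl(1+d^2(o,\cdot)\bigr).
\end{gather*}
These imply our hypotheses, including the one at $T$. They also make the three terms of $Q_{1/t}$ separately integrable, since $\nabla\phi\cdot\nabla f=\Delta\phi-L\phi$. The last square is misprinted with a minus sign in \cite[Theorem 1.1]{LL}. The plus sign in $Q_\alpha$ is the one derived in Section 3.1 of that paper.
\end{remark}

For monotonicity and rigidity, the $CD(0,m)$-condition is the only curvature assumption needed.

\begin{theorem}\label{rigid}
Suppose that $\Ric_{m,n}(L)\geq0$. Let $(\rho,\phi)$ be a geodesic flow with $\int_M|\log\rho|\rho\,d\mu<\infty$ for each $t$. Then $W_m$ is well defined on $(0,T)$, and for $0<a<b<T$,
\begin{equation}\label{Wint}
W_m(\rho,b)-W_m(\rho,a)=\int_a^b t\int_M Q_{1/t}\,\rho\,d\mu\,dt.
\end{equation}
Thus $W_m$ is nondecreasing. Its derivative vanishes at some time in $(0,T)$ if and only if $m=n$, $f$ is constant, and there is an isometry of $M$ with $\R^n$ under which
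\begin{equation}\label{model}
\phi(x,t)=\frac{|x|^2}{2t}+{\rm const},\qquad \rho(x,t)=t^{-n}\rho_*(x/t)
\end{equation}
for some probability density $\rho_*$.
\end{theorem}

\begin{remark}
The rigidity statement in \cite[Theorem 1.6]{LL} asserts in addition that $\rho_*(x)=(4\pi)^{-n/2}e^{-|x|^2/4}$. This part must be dropped. A Gaussian $\rho_*$ with any other covariance also satisfies the growth conditions for $t>0$ and has constant $W_n$.
\end{remark}

The Langevin deformation of \cite{LL} is obtained by replacing \eqref{HJ} with
\begin{equation}\label{Lan}
c^2\bigl(\partial_t\phi+\tfrac12|\nabla\phi|^2\bigr)=-\phi-\log\rho-1.
\end{equation}
Its entropy formula \cite[Theorem 1.8]{LL} comes from the same computation.

\begin{theorem}\label{langevin}
Let $M$ be compact and $0<c<\infty$. Let $(\rho,\phi)$ be a smooth solution of \eqref{TA} and \eqref{Lan}, with $\rho$ a positive probability density. Then, for any function $\alpha(t)$,
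\begin{equation}\label{WL}
\frac{d^2}{dt^2}\Ent(\rho)+\Bigl(2\alpha+\frac1{c^2}\Bigr)\frac{d}{dt}\Ent(\rho)
+\frac1{c^2}\int_M\frac{|\nabla\rho|^2}{\rho}d\mu+m\alpha^2=\int_MQ_\alpha\,\rho\,d\mu.
\end{equation}
\end{theorem}

The well-posedness and convergence results of \cite{LL} are independent of these formulas and are not treated here.

Let us describe the related work. The formula \eqref{W} has been extended to the R\'enyi entropy \cite{LLL,Li24}, to the $L^q$-Wasserstein space \cite{LLW}, and to Schr\"odinger bridges on closed manifolds \cite{WL}. The proofs in \cite{LL,LLW,WL} differentiate integrals over $M$, integrate by parts and apply Bochner's formula. We follow the particles instead. This point of view is classical. The study of entropy through Jacobi fields is due to Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS1,CMS2}, and its relation to Bochner's formula is explained in \cite[Chapter 14]{V}. The untraced Riccati equation is used in \cite{KM,ARS} to characterize sectional curvature bounds. For the Ricci flow, related pointwise Jacobian computations appear in \cite{To} and \cite[Section 5.3]{LW}. Our Lemma \ref{bound} is a form of the familiar two-sided Hessian bound at intermediate times, proved with a time weight in the manner of Li and Yau \cite{LY}. The contribution of this paper is the observation that this one-variable estimate replaces the whole analysis at infinity in the proof of \eqref{W}.

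Section 2 contains the computation along one trajectory. Theorems \ref{main} and \ref{rigid} are proved in Section 3, and Theorem \ref{langevin} in Section 4. Section 5 compares the proof with the earlier ones.

\section{Calculus along trajectories on weighted Riemannian manifolds}

Let $(\rho,\phi)$ solve \eqref{TA}, and put $\psi=\partial_t\phi+\frac12|\nabla\phi|^2$. We assume that either $\psi=0$ or $M$ is compact. Only the case $\psi=0$ is used before Section 4.

Fix $\tau\in(0,T]$, write $\mu_\tau=\rho(\tau)\mu$, and define the trajectories by
\[
\dot X_t=\nabla\phi(X_t,t),\qquad X_\tau(x)=x.
\]
Their acceleration is
\begin{equation}\label{newton}
\nabla_t\dot X=\partial_t\nabla\phi+\nabla_{\nabla\phi}\nabla\phi=\nabla\psi.
\end{equation}
If $\psi=0$, they are geodesics of constant speed in a complete manifold. So in both cases each trajectory stays in a compact set and exists on all of $(0,T]$, whatever its starting time. Hence each $X_t$ is a diffeomorphism of $M$.

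Choose a parallel orthonormal frame along a trajectory. Let $S(t)$ and $R(t)$ be the symmetric matrices of $\Hess\phi$ and ${\rm Riem}(\cdot,\dot X)\dot X$ in this frame, and let
\[
\ell(t)=\log\rho(X_t(x),t).
\]
Primes denote derivatives in $t$ with $x$ fixed.

\begin{proposition}\label{traj}
We have $(X_t)_*\mu_\tau=\rho(t)\mu$, and along each trajectory
\begin{gather}
S'+S^2+R=\Hess\psi,\label{riccati}\\
\ell'=-L\phi,\qquad \ell''=|S|^2+\Ric(L)(\nabla\phi,\nabla\phi)-L\psi.\label{ell}
\end{gather}
Consequently, for every $\alpha\in\R$,
\begin{equation}\label{point}
\ell''+2\alpha\ell'+m\alpha^2=Q_\alpha-L\psi.
\end{equation}
\end{proposition}

\begin{proof}
Let $A(t)$ be the matrix of $dX_t(x)$. Differentiating $\dot X=\nabla\phi$ and \eqref{newton} in $x$ gives $A'=SA$ and the Jacobi equation $A''+RA=(\Hess\psi)A$. Since $A''=(S'+S^2)A$ and $A$ is invertible, \eqref{riccati} follows.

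Put $F(t)=f(X_t(x))$. Equation \eqref{TA} says that
\[
\ell'=-L\phi=F'-\tr S.
\]
As $(\log\det A)'=\tr S$, the product $e^{\ell-F}\det A$ does not depend on $t$. By the change of variables formula, this means that $(X_t)_*\mu_\tau=\rho(t)\mu$.

Next, $F''=\Hess f(\nabla\phi,\nabla\phi)+\nabla f\cdot\nabla\psi$ by \eqref{newton}. Together with the trace of \eqref{riccati}, this gives the formula for $\ell''=F''-\tr S'$. Finally, \eqref{point} follows from \eqref{ell}, because expanding the squares gives
\[
Q_\alpha=|S|^2+\Ric(L)(\nabla\phi,\nabla\phi)+2\alpha(F'-\tr S)+m\alpha^2.\qedhere
\]
\end{proof}

\section{The $W$-entropy along the geodesic flow}

In this section $\psi=0$, and $\sigma(x)=|\nabla\phi(x,\tau)|$ denotes the constant speed of the trajectory $X_t(x)$.

\subsection{Proof of Theorem \ref{main}}

With $\alpha=1/t$, the identity \eqref{point} is the $W$-entropy formula for a single particle. To integrate it in $x$, we need a bound on $S$.

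\begin{lemma}\label{bound}
Suppose that $\Sec\geq-K$. Let $0<a<T$, and let $p\in C^1([a,T])$ satisfy $p(a)=0$. Then along each trajectory
\[
\max_{[a,T]}\,p^2|S|^2\leq n\max_{[a,T]}\bigl(2K\sigma^2p^2+p'^2\bigr)+n\,p(T)^2|S(T)|^2.
\]
\end{lemma}

\begin{proof}
Fix a unit vector $e\in\R^n$ and put $s=\langle Se,e\rangle$. By \eqref{riccati},
\[
s^2\leq|Se|^2=-\langle Re,e\rangle-s'\leq K\sigma^2-s'.
\]
The maximum of $|ps|$ is attained at an endpoint or at a point where $ps'=-p's$. At a point of the second kind,
\[
(ps)^2\leq K\sigma^2p^2+p'\cdot ps\leq K\sigma^2p^2+\tfrac12p'^2+\tfrac12(ps)^2,
\]
so $(ps)^2\leq2K\sigma^2p^2+p'^2$. Since $|S|^2\leq n\max_{|e|=1}\langle Se,e\rangle^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{finite} and Proposition \ref{traj}, the functions $\sigma^2$ and $\ell(t)$ belong to $L^1(\mu_\tau)$, and $E(t):=\Ent(\rho(t))=\int_M\ell(t)\,d\mu_\tau$.

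Let $J=[t_1,t_2]\subset(0,T]$ and $a=t_1/2$. Apply Lemma \ref{bound} with $p=(t-a)(T-t)$ if $t_2<T$. If $t_2=T$, apply it with $p=t-a$ and use the extra hypothesis, which says that $|S(T)|^2\in L^1(\mu_\tau)$. In both cases $p$ is positive on $J$, so $\max_J|S|^2\in L^1(\mu_\tau)$. By \eqref{ell} and the mean value theorem, on $J$ we have
\[
|\ell''|\leq\max_J|S|^2+K\sigma^2,\qquad
|\ell'|\leq\frac{|\ell(t_2)-\ell(t_1)|}{t_2-t_1}+(t_2-t_1)\max_J|\ell''|.
\]
Both bounds belong to $L^1(\mu_\tau)$. By dominated convergence, $E\in C^2(J)$ and we may differentiate twice under the integral. Hence, by \eqref{point},
\[
\frac{d}{dt}W_m=tE''+2E'+\frac mt
=t\int_M\Bigl(\ell''+\frac2t\ell'+\frac m{t^2}\Bigr)d\mu_\tau
=t\int_MQ_{1/t}\,\rho\,d\mu.
\]
The left side also equals $(tE+mt\log t)''$, and $Q_{1/t}\geq0$ when $\Ric_{m,n}(L)\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{rigid}}

\begin{proof}
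Since $\Ric(L)\geq\Ric_{m,n}(L)\geq0$, the function $\ell$ is convex by \eqref{ell}. On $[a,b]$, its derivative therefore lies between its difference quotients over $[a/2,a]$ and $[b,T]$, which belong to $L^1(\mu_\tau)$. So we may differentiate once under the integral, and
\[
W_m=\int_Mw\,d\mu_\tau,\qquad
w=\Bigl(t\ell+\frac{mt}2\bigl(1+\log(4\pi t^2)\bigr)\Bigr)'.
\]
By \eqref{point}, $w'=tQ_{1/t}\geq0$. Tonelli's theorem now gives \eqref{Wint}.

Suppose that $\frac{d}{dt}W_m=0$ at some time, which we take as $\tau$. Fatou's lemma, applied to $(w(\tau+\varepsilon)-w(\tau))/\varepsilon$, gives $\int_MQ_{1/\tau}\,d\mu_\tau=0$. Since $\rho>0$, the three terms of $Q_{1/\tau}$ vanish everywhere at time $\tau$. In particular $h=\tau\phi(\cdot,\tau)$ satisfies $\Hess h=g$.

By a theorem of Tashiro \cite{Ta}, this forces $M$ to be Euclidean. We recall the argument. Along unit speed geodesics $h''=1$, so $h$ tends to $+\infty$ at infinity and has a minimum point $o$. Along $\gamma(r)=\exp_o(r\xi)$, the field $\nabla h-r\dot\gamma$ is parallel and vanishes at $r=0$. Thus the time-$r$ flow of $\nabla h$ is $\exp_o\xi\mapsto\exp_o(e^r\xi)$. It multiplies $g$ by $e^{2r}$, because $\Hess h=g$. Hence the coefficients of $\exp_o^*g$ are the same at $\xi$ and at $e^r\xi$, and letting $r\to-\infty$ shows that they are constant. So $\exp_o$ is a local isometry from Euclidean space, and therefore a covering. It has one sheet, since $h(\exp_o\xi)=h(o)+|\xi|^2/2$ shows that $o$ has only one preimage.

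If $m>n$, the last term of $Q_{1/\tau}$ at $o$ would equal $(m-n)/\tau^2>0$. Thus $m=n$ and $f$ is constant. Take $o$ as the origin. Then $\nabla\phi(x,\tau)=x/\tau$, so $X_t(x)=tx/\tau$ and $\nabla\phi(x,t)=x/t$. Now \eqref{HJ} and $(X_t)_*\mu_\tau=\rho(t)\mu$ give \eqref{model}.

Conversely, \eqref{model} gives $\Ent(\rho(t))=\Ent(\rho_*)-n\log t$, so $H_n$ and $W_n$ are constant.
\end{proof}

\section{The $W$-entropy along the Langevin deformation}

\subsection{Proof of Theorem \ref{langevin}}

\begin{proof}
Write $E=\Ent(\rho)$ and $I=\int_M|\nabla\rho|^2\rho^{-1}d\mu$. Since $M$ is compact, we may integrate \eqref{ell} and \eqref{point} directly against $\mu_\tau$. This gives
\begin{equation}\label{general}
E'=-\int_ML\phi\,\rho\,d\mu,\qquad
E''+2\alpha E'+m\alpha^2+\int_ML\psi\,\rho\,d\mu=\int_MQ_\alpha\,\rho\,d\mu.
\end{equation}
By \eqref{Lan}, $c^2L\psi=-L\phi-L\log\rho$. One integration by parts yields $c^2\int_ML\psi\,\rho\,d\mu=E'+I$, and \eqref{WL} follows.
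\end{proof}

\subsection{The reference model and the case $c=0$}

In \cite{LL}, one takes $\alpha=u'/u$, where $u>0$ solves $c^2u''+u'=1/(2u)$, and $W_c$ is defined so that
\[
\frac{d}{dt}W_c=E''+(2\alpha+c^{-2})E'+c^{-2}I.
\]
The reference density $\rho_m=(4\pi u^2)^{-m/2}e^{-|x|^2/4u^2}$ on $\R^m$ has $E'=-m\alpha$ and $I=m/(2u^2)$. The equation for $u$ then gives $\frac{d}{dt}W_c(\rho_m)=-m\alpha^2$. So \eqref{WL} takes the form stated in \cite[Theorem 1.10]{LL},
\[
\frac{d}{dt}\bigl(W_c(\rho)-W_c(\rho_m)\bigr)=\int_MQ_\alpha\,\rho\,d\mu,
\]
and this is nonnegative when $\Ric_{m,n}(L)\geq0$.

When $c=0$, we have $\phi=-\log\rho-1$ and $\partial_t\rho=L\rho$. Then $E'=-\int_M|\dot X|^2d\mu_\tau$, and \eqref{newton} gives
\[
E''=-2\int_M\nabla\phi\cdot\nabla\psi\,\rho\,d\mu=-2\int_ML\psi\,\rho\,d\mu.
\]
Taking $\alpha=1/(2t)$ in \eqref{general}, we recover the heat equation formula of \cite{N,Li12} on compact manifolds:
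\[
\frac{d^2}{dt^2}\Bigl(tE+\frac m2t\log t\Bigr)=2t\int_MQ_{1/(2t)}\,\rho\,d\mu.
\]

\section{Further remarks}

\begin{remark}
On a closed manifold the proof by Bochner's formula is already brief; see \cite[Proposition 2.2 and Theorem 2.3]{WL}. Proposition \ref{traj} is the corresponding computation along trajectories, and is of similar length. The simplification concerns the full theorem, on complete manifolds.

There the proof in \cite[Section 3.3]{LL} repeats both differentiations of the entropy with cut-off functions, integrates by parts each time, and passes to the limit in four integrals. The terms $\nabla\log\rho$ and $\nabla L\phi$ arise only through these manipulations. They are absent from \eqref{W}, but must be controlled by the hypotheses listed in Remark \ref{hyp}. The variant in \cite[Section 3]{LLW} avoids the assumption on third derivatives, but keeps the cut-off functions and the conditions on $\rho$, and has five such integrals. In both arguments, exchanging the limit with $d/dt$ also requires control that is locally uniform in time. In the present proof neither term appears, and the uniform control is supplied by Lemma \ref{bound}.
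\end{remark}

\begin{remark}
The lower bound on the sectional curvature serves only to obtain \eqref{W} at every time. Suppose just that $\Ric(L)\geq-K$ and that \eqref{finite} holds; compare \cite[Theorem 2.5]{Li24}, where the only curvature assumption is a bound on $|\Ric(L)|$. Then $\ell+K\sigma^2t^2/2$ is convex. As in Section 3.2, $\ell'$ is dominated on $[a,b]\subset(0,T)$ by a function in $L^1(\mu_\tau)$. Since $\ell''\geq-K\sigma^2$, it follows that $\ell''$ is integrable on $[a,b]\times M$. Fubini's theorem gives \eqref{Wint}. Thus, in this generality, \eqref{W} holds for almost every $t$, and at every $t$ where its right side is continuous.
\end{remark}

\end{document}
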